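\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sprd}{\mathrm{sp}}

\title{Classical Simulation of Gapped Ground States\\ Below the Light-Cone Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a deterministic classical algorithm for local observables of a $d$-dimensional quantum ground state that is joined to a product state by a gapped path of local Hamiltonians. For additive error $\varepsilon$, it runs in time
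\[
\exp\Bigl(\log^{2-2/d}(1/\varepsilon)\cdot\poly(\log\log(1/\varepsilon))\Bigr),
\]
independently of the system size. The standard light-cone algorithm has exponent $d$ in place of $2-2/d$. In two dimensions, our running time is almost polynomial in $1/\varepsilon$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Computing local observables in ground states is a central task of many-body physics and a proposed application of quantum computers. A basic case is that of a ground state in the \emph{trivial gapped phase}: its Hamiltonian is the endpoint of a smooth path of local Hamiltonians, along which the spectral gap stays above a constant and whose initial ground state is a product state. By following this path, a quantum computer can estimate a local observable to error $\varepsilon$ in time $\poly(1/\varepsilon)$.

Classical polynomial-time algorithms are known in one dimension~\cite{Has09,LVV15}, and in all dimensions for sufficiently weak perturbations of noninteracting systems~\cite{BDL08}. For a general gapped path on $\mathbb Z^d$, the best bound we know comes from Osborne's algorithm~\cite{Osb07}. Put $k=\log(1/\varepsilon)$. Quasi-adiabatic continuation~\cite{HW05} shows that, up to error $\varepsilon$, a local observable depends only on a light cone of radius $\widetilde O(k)$. Simulating that region takes time
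\begin{equation}\label{eq:lightcone}
\exp\bigl(\widetilde O(k^d)\bigr),
\end{equation}
where $\widetilde O$ hides powers of $\log k$. This quasi-polynomial bound also serves as the classical benchmark in discussions of quantum advantage for gapped systems~\cite{TFC24}. It leads to the following question.

\begin{center}
\emph{Must a classical algorithm for a gapped phase pay for the volume of the light cone?}
\end{center}

For unitary dynamics of constant duration the answer is no: cluster expansion and analytic continuation give polynomial time~\cite{WA23}. That method does not carry over directly to a gapped path. The quasi-adiabatic generator has terms of diameter $r$ whose norms are only known to decay about exponentially in $r$, whereas a cluster expansion needs decay in their volume $r^d$.

\subsection{Our results}

We answer the question negatively in every dimension $d\ge2$, under the following condition. Here $B(x,r)$ is the $\ell_\infty$-ball of radius $r$ about $x$.

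\begin{condition}\label{cond:main}
The set $\Lambda\subset\mathbb Z^d$ is finite, and each site carries a copy of $\mathbb C^{q_0}$. For $s\in[0,1]$, the Hamiltonian $H(s)=\sum_{x\in\Lambda}h_x(s)$ satisfies:
\begin{itemize}
\item $h_x(s)$ is Hermitian, supported in $B(x,r_0)$, and twice continuously differentiable, with $\|h_x\|,\|h_x'\|,\|h_x''\|\le1$;
\item $H(s)$ has a unique ground state $\psi_s$ and spectral gap at least $\gamma_0\in(0,1]$;
\item $\psi_0$ is the product state $\ket0$.
\end{itemize}
\end{condition}

We treat $d,q_0,r_0,\gamma_0$ as constants. The path is part of the input: the entries of $h_x(s)$ and $h_x'(s)$ can be evaluated to $b$ bits in time $\poly(b)$, as can those of the observable.

\begin{theorem}[local observables]\label{thm:main}
Assume Condition~\ref{cond:main} with $d\ge2$. There is a deterministic algorithm that, given $\varepsilon\in(0,1)$ and a Hermitian operator $O$ with $\|O\|\le1$ supported in a ball $B(o,r_0)$, estimates $\bra{\psi_1}O\ket{\psi_1}$ to additive error $\varepsilon$ in time
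\[
\exp\bigl(\widetilde O(k^{2-2/d})\bigr),\qquad k=2+\log(1/\varepsilon).
\]
\end{theorem}

\begin{remark}[dependence on the dimension]
Compared with~\eqref{eq:lightcone}, the exponent drops from $2$ to $1$ in two dimensions and from $3$ to $4/3$ in three. It stays below $2$ in every dimension.
\end{remark}

\begin{remark}[assumptions]
Only the gap of the full Hamiltonian along the given path is used. We do not assume frustration-freeness, translation invariance, gaps of subsystems, or stability of the gap under perturbations.
\end{remark}

\begin{remark}[distance from polynomial time]
For $d=2$ the running time is $(1/\varepsilon)^{\poly(\log\log(1/\varepsilon))}$. This falls short of polynomial time, which we leave open.
\end{remark}

\subsubsection{Application to ground energies}
Applying Theorem~\ref{thm:main} to each term $h_x(1)$ with error $\delta/|\Lambda|$ gives the following.

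\begin{corollary}[ground energy]
Assume Condition~\ref{cond:main} with $d\ge2$ and $|\Lambda|=n$. The ground energy of $H(1)$ can be computed deterministically to additive error $\delta\in(0,1)$ in time $n\exp\bigl(\widetilde O(\log^{2-2/d}(n/\delta))\bigr)$. For $d=2$ and $\delta=1/\poly(n)$, this is $n^{\poly(\log\log n)}$.
\end{corollary}

\subsection{Technique overview}

We use the gapped path only to reach error $1/\poly(k)$. The gap at its endpoint then reduces the error to $e^{-k}$. There are three steps:
\begin{enumerate}
\item reduce to $\poly(k)$ sites whose ground state is nearly a product state;
\item express the answer through a polynomial of degree $K=\widetilde O(k^2)$ in the Hamiltonian, and discard its spatially concentrated monomials;
\item sum the remaining monomials in time $\exp(\widetilde O(K^{1-1/d}))$.
\end{enumerate}

\subsubsection{Cutting without closing the gap}
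Restricting a gapped Hamiltonian to a box may close its gap. We first conjugate by a shallow circuit, built from the spectral flow~\cite{HW05,BMNS12} and the block decomposition of~\cite{HHKL}, so that the ground state is close to $\ket0$ on a large box. A shell of sites can then be projected onto $\ket0$ while keeping the gap open. The principle that local perturbations perturb locally~\cite{BMNS12,DS15} shows that this barely changes the observable.

\subsubsection{Spread words}
Near the product state, the Hamiltonian has norm $O(j)$ on states with $j$ excitations. A Chebyshev polynomial of degree $\widetilde O(k^2)$ therefore approximates the ground state to error $e^{-k}$, whatever the number of sites. Chebyshev filters of this kind come from work on area laws~\cite{AKLV13,AAG22} and local reversibility~\cite{KAAV17}.

Expanding the polynomial gives a signed sum of words in the local terms. The main new estimate is that we may keep only the words with at most $\widetilde O(\sqrt{K|B|})$ letters in every dyadic cube $B$. The discarded words need not be small individually. Their total is small because a Chebyshev polynomial grows only exponentially in the \emph{square root} of the size of a perturbation.

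\subsubsection{Adaptive dissection}
In each remaining word, every box has a roughly balanced cut crossed by $\widetilde O(K^{1-1/d})$ letters. The location of the cut depends on the word. Averaging over parallel cuts is an idea from~\cite{AKLV13}, and recursive contraction along separators is standard~\cite{MS08}. Because of the cancellations, we must sum over exactly the set of words for which the error bound was proved. We do so by tracking letter counts through the recursion.

\section{Preliminaries and notations}

\subsection{Conventions}
Distances are in $\ell_\infty$, and sites outside $\Lambda$ have dimension one. The constants $c,C,C_1,\ldots$ are positive and depend only on $d,q_0,r_0,\gamma_0$. The values of $c$ and $C$ may change between occurrences. We may take $k$ to be a sufficiently large integer. A quantity is \emph{negligible} if it is $k^{-\omega(1)}$.

\subsection{Lieb--Robinson bounds}

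\begin{lemma}[\cite{LR72}; see \cite{NSY19} for time dependence]\label{lem:LR}
Let $G(t)=\sum_xg_x(t)$, where $g_x(t)$ is Hermitian, continuous in $t$, supported in $B(x,r)$ with $r\ge1$, and of norm at most $g$. Let $V$ be its forward or backward propagator over a time interval of length $\tau$. If $A$ is supported on $X$ and $A'$ at distance at least $\Delta\ge1$ from $X$, then
\[
\|[V^\dagger AV,A']\|\le2|X|\,\|A\|\,\|A'\|\exp\bigl(Cgr^d\tau-\Delta/(2r)\bigr).
\]
\end{lemma}

Suppose we add to $G$ any Hermitian $Y(t)$ supported at distance at least $\Delta$ from $X$. By Duhamel's formula, the evolved operator changes in norm by at most
\begin{equation}\label{eq:duhamel}
2\tau|X|\,\|A\|\sup_t\|Y(t)\|\,\exp\bigl(Cgr^d\tau-\Delta/(2r)\bigr).
\end{equation}

\subsection{The spectral flow}

\begin{lemma}[\cite{HW05}; {\cite[Section 2]{BMNS12}}]\label{lem:flow}
For each fixed $g>0$ there is an explicit bounded real function $w$, with $\int_{|t|\ge\tau}|w(t)|\,dt\le Ce^{-c\sqrt\tau}$ for all $\tau\ge0$, such that the following holds. Let $G(s)$ be a continuously differentiable family of Hermitian matrices with unique ground states and gap at least $g$. Then its ground projector $\Pi(s)$ satisfies
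\[
\Pi'(s)=i[D(s),\Pi(s)],\qquad D(s)=\int w(t)\,e^{itG(s)}G'(s)e^{-itG(s)}\,dt.
\]
\end{lemma}

\subsection{Chebyshev polynomials}
Let $T_j$ be the Chebyshev polynomial of the first kind. We use $|T_j|\le1$ on $[-1,1]$, monotonicity on $[1,\infty)$, and the standard bounds
\begin{equation}\label{eq:cheb}
T_j(1+\delta)\ge\tfrac12e^{j\sqrt\delta}\quad(0\le\delta\le1),\qquad
|T_j(u)|\le e^{j\sqrt{2\operatorname{dist}(u,[-1,1])}}\quad(u\in\mathbb C).
\end{equation}

\section{Reduction to nearly product instances}\label{sec:reduction}

\begin{definition}[nearly product instance]\label{def:instance}
Let $L\ge2$ be a power of two, $q\ge2$, and $\gamma\in(0,1]$. Put $I=\{0,\ldots,L-1\}^d$ and $S_x=(x+\{0,1\}^d)\cap I$. Each site of $I$ has dimension at most $q$ and a distinguished state $\ket0$. A \emph{nearly product instance} consists of a Hamiltonian $H=\sum_{x\in I}h_x$ and a Hermitian operator $O$ such that:
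\begin{itemize}
\item $h_x$ is Hermitian and supported on $S_x$, $O$ is supported on one of the sets $S_x$, and all these operators have norm at most $1$;
\item $H$ has a unique ground state $\phi$, of energy $E$, and gap at least $\gamma$;
\item $\bra0H\ket0-E\le\gamma/(4L^{2d})$.
\end{itemize}
The \emph{value} of the instance is $\bra\phi O\ket\phi$.
\end{definition}

\begin{theorem}\label{thm:reduction}
In the setting of Theorem~\ref{thm:main}, one can construct in time $\exp(\polylog k)$ a nearly product instance with
\[
L\le k^3,\qquad \log q\le\polylog k,\qquad 1/\gamma\le\polylog k,
\]
whose value is within $e^{-k}$ of $\bra{\psi_1}O\ket{\psi_1}$.
\end{theorem}

Put $R=k^3$, and let $P$ project all sites of $B(o,R)$ onto $\ket0$. The next lemma combines known locality techniques. We prove it in Appendix~\ref{app:circuit}.

\begin{lemma}[a coarse circuit]\label{lem:circuit}
For any fixed $a$, one can compute in time $\exp(\polylog k)$ a unitary $W$ with $\|(1-P)W^\dagger\psi_1\|\le k^{-a}$. It is a product of $3^d$ layers, each consisting of gates on disjoint boxes of side $\polylog k$.
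\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take $a=9d+1$, and put
\[
\widetilde H=W^\dagger H(1)W,\qquad \widetilde\psi=W^\dagger\psi_1,\qquad \widetilde O=W^\dagger OW.
\]
The conjugated terms and $\widetilde O$ are supported in balls of radius $r=\polylog k$. We say that a term meets a region if its ball does. Let $\widetilde E$ be the ground energy of $\widetilde H$.

Partition the lattice into cubic cells of side $b=2r+1$. Each such ball lies in a $2\times\cdots\times2$ block of cells. Let $L$ be the largest power of two with $Lb\le R$. Choose a cube $I$ of $L^d$ cells with $o$ in a central cell, and let $\mathcal A$ be the shell of cells surrounding $I$. Then $I\cup\mathcal A\subset B(o,R)$, and no term meets both $I$ and the exterior of $I\cup\mathcal A$.

\smallskip\noindent\emph{A trial state.}
Let $\chi=P\widetilde\psi/\|P\widetilde\psi\|$ and $P^\perp=1-P$. Since $(\widetilde H-\widetilde E)\widetilde\psi=0$,
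\begin{equation}\label{eq:trial}
\eta:=\bra\chi\widetilde H\ket\chi-\widetilde E
=\frac{\langle P^\perp\widetilde\psi,[\widetilde H,P^\perp]\widetilde\psi\rangle}{\|P\widetilde\psi\|^2}
\le CR^dk^{-a}.
\end{equation}

\smallskip\noindent\emph{Projecting the shell.}
Let $Q$ project $\mathcal A$ onto $\ket0$, and set
\[
V=Q\widetilde HQ^\perp+Q^\perp\widetilde HQ,\qquad
Y=\frac{8\|V\|^2}{\gamma_0}Q^\perp-V,\qquad
G_t=\widetilde H+tY.
\]
Only terms meeting $\mathcal A$ contribute to $V$. Thus $\|Y\|\le\poly(k)$, and the support of $Y$ has distance at least $R/6$ from that of $\widetilde O$. For any vector $u$,
\[
\bra uV\ket u\le2\|V\|\,\|Qu\|\,\|Q^\perp u\|
\le\frac{\gamma_0}8\|Qu\|^2+\frac{8\|V\|^2}{\gamma_0}\|Q^\perp u\|^2.
\]
Hence $Y\ge-\gamma_0/8$. For $t\in[0,1]$, the second eigenvalue of $G_t$ is therefore at least $\widetilde E+7\gamma_0/8$. Since $Q\chi=\chi$, we have $\bra\chi Y\ket\chi=0$, so the first eigenvalue is at most $\widetilde E+\eta$. It follows that $G_t$ has a unique ground state and gap at least $\gamma_0/2$.

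The operator $G_1$ commutes with $Q$. The trial state $\chi$ shows that its ground state lies in the range of $Q$. On that range,
\[
G_1=Q\widetilde HQ=H_I\otimes1+1\otimes H_{\mathrm{ext}},
\]
where $H_I$ is the sum of the terms meeting $I$, compressed to $\ket0$ on $\mathcal A$. Thus $H_I$ has a unique ground state $\phi$ and gap at least $\gamma_0/2$.

Let $E_I$ and $E_{\mathrm{ext}}$ be the two ground energies. The variational principle gives $E_I+E_{\mathrm{ext}}\ge\widetilde E$. As $\chi$ equals $\ket0$ on $I\cup\mathcal A$, we obtain
\begin{equation}\label{eq:excess}
\bra0H_I\ket0-E_I\le\bra\chi\widetilde H\ket\chi-E_I-E_{\mathrm{ext}}\le\eta.
\end{equation}

\smallskip\noindent\emph{The effect on the observable.}
By Lemma~\ref{lem:flow}, the derivative in $t$ of the ground-state expectation of $\widetilde O$ has absolute value at most
\[
\int|w(\tau)|\,\bigl\|[Y,e^{-i\tau G_t}\widetilde Oe^{i\tau G_t}]\bigr\|\,d\tau.
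\]
The range $|\tau|>k^{5/2}$ contributes at most $\poly(k)e^{-ck^{5/4}}$. In the remaining range, use~\eqref{eq:duhamel} to replace $G_t$ by $\widetilde H$, and then apply Lemma~\ref{lem:LR}. The contribution is at most $\poly(k)\exp(Cr^dk^{5/2}-cR/r)$. The total is less than $e^{-k}$, so
\[
\bigl|\bra\phi\widetilde O\ket\phi-\bra{\psi_1}O\ket{\psi_1}\bigr|\le e^{-k}.
\]

Finally, regard each cell as one site of dimension at most $q=q_0^{b^d}$. Assign each term of $H_I$ to the coordinatewise smallest cell of $I$ that it meets. At most $g=(2b)^d$ terms are assigned to any cell. By~\eqref{eq:trial}, \eqref{eq:excess} and the choice of $a$, the pair $(H_I/g,\widetilde O)$ is a nearly product instance with $\gamma=\gamma_0/(2g)$. Constructing it requires only the local terms and gates, not $V$ or $Y$.
\end{proof}

\section{Approximation by spread words}\label{sec:words}

This section and the next prove the following theorem.

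\begin{theorem}\label{thm:core}
Let $d\ge2$ and $k\ge\max\{2,\log L\}$. The value of a nearly product instance can be estimated deterministically to error $e^{-k}$ in time
\[
\exp\Bigl(O\bigl(K^{1-1/d}J^3\log(KLq)\bigr)\Bigr),
\qquad K=\lceil C_2k^2/\gamma\rceil,\quad J=1+\log_2L.
\]
\end{theorem}

Fix an instance and write $N=L^d$. Subtract a scalar from each term so that $\bra0h_x\ket0=0$. Then $\|h_x\|\le2$, $\|H-E\|\le2N$, and
\begin{equation}\label{eq:E}
-\gamma/(4N^2)\le E\le0.
\end{equation}

\subsection{A polynomial of size-independent degree}
A site is \emph{excited} if it is in a state orthogonal to $\ket0$. Let $\Pi_j$ project onto states with at most $2^dj$ excited sites. Let $H_j$ be the restriction of $\Pi_jH\Pi_j$ to the range of $\Pi_j$. Each term changes the number of excited sites by at most $2^d$, so
\begin{equation}\label{eq:compress}
p(H)\ket0=p(H_j)\ket0\qquad\text{whenever }\deg p\le j.
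\end{equation}
The same identity holds for any operator, Hermitian or not, that is a sum of terms supported on the sets $S_x$.

\begin{lemma}\label{lem:norm}
There is a constant $C_1\ge1$ such that $\|H_j\|\le C_1j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:E} and $\bra0H\ket0=0$,
\[
\|H\ket0\|^2\le\bra0(H-E)^2\ket0\le2N|E|\le1/N.
\]
Write $h_x\ket0=\sum_{\emptyset\ne S\subseteq S_x}\ket{v_{x,S}}_S\ket0_{I\setminus S}$, where every site of $S$ is excited in $v_{x,S}$. Define
\[
a_x=h_x-\sum_S\bigl(\ket{v_{x,S}}\bra0_S+\ket0\bra{v_{x,S}}_S\bigr),
\qquad v_S=\sum_xv_{x,S},
\]
where an operator on $S$ acts as the identity elsewhere. Then $a_x$ is Hermitian, has norm at most $C$, and annihilates $\ket0_{S_x}$. Consequently
\[
\pm a_x\le C\sum_{y\in S_x}\bigl(1-\ket0\bra0_y\bigr).
\]
Each site lies in at most $2^d$ of the sets $S_x$, so $\|\Pi_j\sum_xa_x\Pi_j\|\le Cj$.

By orthogonality, $\sum_S\|v_S\|^2=\|H\ket0\|^2\le1/N$. At most $CN$ sets $S$ occur. Cauchy--Schwarz now gives $\|H-\sum_xa_x\|\le2\sum_S\|v_S\|\le C$.
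\end{proof}

Put $M_j=2C_1j$ and
\[
u_j(\lambda)=1+\frac{\gamma/2-\lambda}{M_j},\qquad
p_j(\lambda)=\frac{T_j(u_j(\lambda))}{T_j(u_j(0))},\qquad
\xi_j=p_j(H)\ket0.
\]
Choose the phase of $\phi$ so that $\langle0|\phi\rangle>0$.

\begin{lemma}\label{lem:poly}
If $C_2$ is sufficiently large, then $\|\xi_K\|^2\ge3/4$ and $\bigl\|\xi_K/\|\xi_K\|-\phi\bigr\|\le e^{-k}/10$.
\end{lemma}

\begin{proof}
The smallest eigenvalue of $H_j$ lies in $[E,0]$. By interlacing, all its other eigenvalues are at least $E+\gamma\ge3\gamma/4$. Let $\phi_j$ be its ground state, with $\langle0|\phi_j\rangle\ge0$. From $\bra0H_j\ket0=0$ and~\eqref{eq:E}, we get
\[
1-|\langle0|\phi_j\rangle|^2\le|E|/\gamma\le1/4.
\]

We have $p_j\ge1$ on $(-\infty,0]$. By~\eqref{eq:cheb}, $|p_j|\le2e^{-c\sqrt{\gamma j}}$ on $[\gamma/2,M_j]$. This interval contains the excited spectra of both $H_j$ and $H_{2j}$, by Lemma~\ref{lem:norm}. By~\eqref{eq:compress}, for each $i\in\{j,2j\}$,
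\[
\xi_j=\alpha_i\phi_i+\zeta_i,\qquad
\alpha_i\ge\sqrt3/2,\qquad \zeta_i\perp\phi_i,\qquad
\|\zeta_i\|\le2e^{-c\sqrt{\gamma j}}.
\]
Thus $\|\xi_j\|^2\ge3/4$, and $\xi_j/\|\xi_j\|$ is within $Ce^{-c\sqrt{\gamma j}}$ of both $\phi_j$ and $\phi_{2j}$. For large $j$ we have $\phi_j=\phi$. Telescoping along $j=K,2K,4K,\ldots$ bounds the error by
\[
C\sum_{i\ge0}e^{-c\sqrt{\gamma2^iK}}\le e^{-k}/10.\qedhere
\]
\end{proof}

From now on $p=p_K$, and we take $C_2\ge1$. Define
\[
F_O=\bra0p(H)\,O\,p(H)\ket0,
\]
and let $F_1$ be the same expression with $O$ replaced by the identity. Lemma~\ref{lem:poly} gives
\begin{equation}\label{eq:ratio}
F_1\ge3/4,\qquad |F_O/F_1-\bra\phi O\ket\phi|\le e^{-k}/5.
\end{equation}

\subsection{Complex perturbations}

\begin{lemma}\label{lem:growth}
Let $\emptyset\ne X\subseteq I$ and $H(z)=\sum_xz_xh_x$, where $z_x\in\mathbb C$, $|z_x|\le e$ on $X$, and $z_x=1$ off $X$. Then
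\[
\bigl|\bra0p(H(z))\,O\,p(H(z))\ket0\bigr|\le\exp\bigl(C\sqrt{K|X|}\bigr).
\]
\end{lemma}

\begin{proof}
Let $V=\Pi_K(H(z)-H)\Pi_K$. Then $\|V\|\le8|X|$ and $p(H(z))\ket0=p(H_K+V)\ket0$.

Let $\Gamma$ be the contour at distance $8|X|+1$ from $[-1,M_K]$. This interval contains the spectrum of the Hermitian operator $H_K$. Hence $\Gamma$ encloses the spectrum of $H_K+V$, and $\|(\lambda-H_K-V)^{-1}\|\le1$ on $\Gamma$.

For $\lambda\in\Gamma$, the point $u_K(\lambda)$ is within $11|X|/M_K$ of $[-1,1]$. Since $T_K(u_K(0))\ge1$ and $M_K=2C_1K$, the bound~\eqref{eq:cheb} yields $|p(\lambda)|\le\exp(C\sqrt{K|X|})$. The length of $\Gamma$ is $O(K+|X|)$. The Cauchy integral formula therefore gives
\[
\|p(H(z))\ket0\|\le\exp\bigl(C\sqrt{K|X|}\bigr).
\]
The same bound holds for $H(z)^\dagger=H(\bar z)$. The lemma follows because $p$ has real coefficients and $\|O\|\le1$.
\end{proof}

\subsection{Discarding concentrated words}
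Writing $p(\lambda)=\sum_{i=0}^K\beta_i\lambda^i$, we have
\begin{equation}\label{eq:words}
F_O=\sum_{i,j=0}^K\beta_i\beta_j\sum_{x_1,\ldots,x_{i+j}\in I}
\bra0h_{x_1}\cdots h_{x_i}\,O\,h_{x_{i+1}}\cdots h_{x_{i+j}}\ket0.
\end{equation}
For a word $x_1\cdots x_{i+j}$ and $X\subseteq I$, let $n(X)$ be the number of its entries in $X$, with multiplicity.

A \emph{dyadic cube} is a subset of $I$ of the form $2^ay+\{0,\ldots,2^a-1\}^d$ with $y\in\mathbb Z^d$. There are at most $2N$ of them, and each site belongs to $J$.

\begin{definition}[spread words]
For a dyadic cube $B$, let $t_B=\lceil C_3J\sqrt{K|B|}\rceil$. A word is \emph{spread} if $n(B)\le t_B$ for every dyadic cube $B$. Let $F_O^\sprd$ be the sum~\eqref{eq:words} restricted to spread words.
\end{definition}

\begin{lemma}\label{lem:truncate}
If $C_3$ is sufficiently large, then $|F_O-F_O^\sprd|\le e^{-k}/20$. The same holds for the identity in place of $O$.
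\end{lemma}

\begin{proof}
For a family $\mathcal B$ of dyadic cubes, let $F_{\mathcal B}$ be the sum~\eqref{eq:words} restricted to words with $n(B)>t_B$ for all $B\in\mathcal B$. By inclusion--exclusion,
\[
F_O^\sprd=\sum_{\mathcal B}(-1)^{|\mathcal B|}F_{\mathcal B},\qquad F_\emptyset=F_O.
\]

Fix $\mathcal B\ne\emptyset$. Introduce a variable $y_B$ for each $B\in\mathcal B$, and put $z_x=\prod_{B\in\mathcal B:\,x\in B}y_B$. In the polynomial
\[
f(y)=\bra0p(H(z))\,O\,p(H(z))\ket0,
\]
each word contributes to the monomial $\prod_By_B^{n(B)}$.

On the torus $|y_B|=1+1/J$ we have $|z_x|\le e$, and $z_x=1$ outside $\bigcup_{B\in\mathcal B}B$. Lemma~\ref{lem:growth} and subadditivity of the square root give
\[
|f(y)|\le\prod_{B\in\mathcal B}e^{C\sqrt{K|B|}}.
\]
Apply Cauchy's estimate to each coefficient and sum over exponents greater than $t_B$. We obtain
\[
|F_{\mathcal B}|\le\prod_{B\in\mathcal B}J(1+1/J)^{-t_B}e^{C\sqrt{K|B|}}
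\le\prod_{B\in\mathcal B}J\,2^{-C_3\sqrt{K|B|}}e^{C\sqrt{K|B|}}.
\]
Since $\sqrt K\ge k\ge\log L$, a large constant $C_3$ makes every factor at most $\delta=e^{-k}/(100N)$. Therefore
\[
|F_O-F_O^\sprd|\le(1+\delta)^{2N}-1\le e^{-k}/20.\qedhere
\]
\end{proof}

\section{Summation via adaptive dissection}\label{sec:sum}

\begin{lemma}\label{lem:sum}
The sum $F_O^\sprd$ can be evaluated with $\exp\bigl(O(K^{1-1/d}J^3\log(KLq))\bigr)$ arithmetic operations.
\end{lemma}

Set $m=\lceil K^{1/d}\rceil$ and $T=\lceil C_4JK^{1-1/d}\rceil$, where $C_4$ is a sufficiently large constant.

\subsection{The subproblems}
Expand each $h_x$ into at most $q^{2^{d+1}}$ tensor products of single-site matrices on $S_x$. Call each summand a \emph{letter anchored at $x$}. Expand $O$ in the same way. It suffices to handle one pair $(i,j)$ in~\eqref{eq:words} and one summand of $O$. That summand is a special letter, which is never counted. Thus $n(X)$ now counts the ordinary letters anchored in $X$.

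The weight of a word is $\prod_{y\in I}w_y$, where $w_y$ is the $\ket0$-expectation of the ordered product of its matrices at site $y$.

\begin{definition}[subproblem]
A \emph{subproblem} consists of:
\begin{itemize}
\item a box $A\subseteq I$, that is, a product of intervals;
\item a \emph{template}, which is a sequence of at most $2K+1$ letters and blanks;
\item a list of \emph{count conditions} $n(X)=n_X$, for boxes $X\subseteq A$.
\end{itemize}
A \emph{filling} replaces each blank by an ordinary letter whose anchor $x$ satisfies $S_x\subseteq A$. It is \emph{admissible} if the resulting word meets all count conditions and
\begin{equation}\label{eq:admissible}
n(A\cap B)\le t_B\qquad\text{for every dyadic cube }B.
\end{equation}
The value of the subproblem is the sum of $\prod_{y\in A}w_y$ over admissible fillings.
\end{definition}

The required sum is the subproblem with $A=I$, no count conditions, and a template of $i$ blanks, the special letter, and $j$ blanks.

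\subsection{Light cuts}
Let $\ell$ be the longest side of $A$, say in the first coordinate. The box $A$ is covered by at most $2^d$ dyadic cubes of side less than $2\ell$. Hence every admissible filling satisfies
\begin{equation}\label{eq:boxcount}
n(A)\le\min\bigl\{2K,\ CJ\sqrt{K\ell^d}\bigr\}.
\end{equation}

Suppose $\ell\ge12$. Let $2^a$ be the largest power of two not exceeding $\max\{1,\ell/(6m)\}$. A \emph{candidate cut} is a multiple $u$ of $2^a$ such that both
\[
A_1=A\cap\{x_1<u\}\qquad\text{and}\qquad A_2=A\cap\{x_1\ge u\}
\]
have at least $\lfloor\ell/3\rfloor$ layers in the first coordinate. Its \emph{slice} is $A\cap\{x_1=u-1\}$. A letter that may fill a blank is either anchored in the slice or has $S_x$ contained in one half. Call the cut \emph{light} if at most $T$ letters are anchored in its slice.

\begin{lemma}\label{lem:cuts}
There are $O(m)$ candidate cuts, and every admissible filling has a light one. For each candidate cut, only $O(T)$ dyadic cubes meet both halves.
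\end{lemma}

\begin{proof}
The number of candidates is between $\min\{\ell,m\}/4$ and $13m$, and their slices are disjoint. Apply~\eqref{eq:boxcount} and average over the slices. If $\ell\ge m$, some slice contains at most $8K/m$ anchors. If $\ell<m$, some slice contains at most
\[
CJ\sqrt K\,\ell^{d/2-1}\le CJK^{1-1/d}
\]
anchors, because $d\ge2$. Both bounds are at most $T$.

No dyadic cube of side at most $2^a$ meets both halves. For $a'>a$, at most $(\ell/2^{a'}+2)^{d-1}$ cubes of side $2^{a'}$ do so. Since $\ell/2^a\le12m$, the total is $O(m^{d-1}+J)=O(T)$.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
If $\ell<12$, then~\eqref{eq:boxcount} shows that the value is zero unless the template has $O(T)$ blanks. In that case we enumerate all fillings.

Otherwise, enumerate the following choices.
\begin{enumerate}
\item Choose a count for every candidate slice and add these counts as conditions. Select the first light cut, discarding the choice if there is none.
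\item Choose which blanks receive letters anchored in the selected slice, at most $T$ in all, and choose those letters.
\item For each maximal run of remaining blanks, of length $b$, choose the number $b_1$ to be filled from $A_1$. The other $b-b_1$ are filled from $A_2$. Give this choice multiplicity $\binom b{b_1}$.
\item For each box $X$ in a count condition, choose $n(X\cap A_1)$ and $n(X\cap A_2)$ with the prescribed sum. For each dyadic cube $B$ meeting both halves, choose $n(B\cap A_1)$ and $n(B\cap A_2)$ with sum at most $t_B$.
\end{enumerate}
These choices define one subproblem on each half. Both templates retain all specified letters, and each run of blanks is replaced by that half's share. The count conditions are those chosen in step (4). We add the product of the two values, times the binomial multiplicities, to the result.

To check correctness, take an admissible filling. By Lemma~\ref{lem:cuts}, it determines exactly one set of choices, a pair of admissible fillings of the halves, and an interleaving within each run.

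Conversely, any such data produce an admissible filling that leads to the same choices. The count conditions are enforced through step (4). The inequality~\eqref{eq:admissible} is enforced by step (4) if $B$ meets both halves, and by a child subproblem otherwise. Letters filled from different halves act on disjoint sites, so the weight is independent of the interleaving and factors over the halves. Each admissible filling is therefore counted once with its correct weight.

Each half has at most $3/4$ of the volume, so the recursion has depth $O(J)$. Each level adds at most $T$ specified letters and, by Lemma~\ref{lem:cuts}, $O(T)$ count conditions. Every subproblem thus has $O(JT)$ runs and conditions, and at most $\exp(O(JT\log(KLq)))$ choices. The total number of operations is $\exp(O(J^2T\log(KLq)))$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Compute $F_O^\sprd/F_1^\sprd$ using Lemma~\ref{lem:sum}. By Lemma~\ref{lem:truncate} and~\eqref{eq:ratio}, its denominator is at least $1/2$, and it is within $2e^{-k}/5$ of the value of the instance.

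Both sums are polynomials of degree $O(K)$ in the entries of the local matrices, with total coefficient magnitude $\exp(\poly(K,\log L,\log q))$. Rounding the entries and coefficients to $\poly(K,\log L,\log q)$ bits therefore changes the ratio by less than $e^{-k}/2$. Exact rational arithmetic on the rounded data fits within the stated time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} and then Theorem~\ref{thm:core}. The total error is at most $2e^{-k}\le\varepsilon$. We have $K=\widetilde O(k^2)$, while $J$ and $\log(KLq)$ are polylogarithmic in $k$. The running time is $\exp(\widetilde O(k^{2-2/d}))$.
\end{proof}

\section{Conclusion and open problems}

A constant gap along a path from a product state suffices for classical simulation well below the light-cone volume. In two dimensions, it limits any quantum advantage for local observables to the difference between polynomial and almost polynomial time in $1/\varepsilon$. Several questions remain.

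\begin{itemize}
\item Is there a $\poly(1/\varepsilon)$-time algorithm for $d=2$? Both our coarse-graining and our recursion lose powers of $\log k$.
\item Can the exponent $2-2/d$ be lowered for $d\ge3$?
\item Does the bound extend to phases with topological order? Our reduction relies on a shell that can be brought close to a product state.
\end{itemize}

\appendix
\section{Construction of the coarse circuit}\label{app:circuit}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
By Lemma~\ref{lem:flow}, $\psi_s=U(s)\ket0$ up to a phase, where $U'=iDU$, $U(0)=1$, and
\[
D(s)=\sum_xD_x(s),\qquad D_x(s)=\int w(t)\,e^{itH(s)}h_x'(s)e^{-itH(s)}\,dt.
\]
For $\rho\ge r_0$, define $D_x^\rho$ by replacing $H(s)$ with the sum of its terms supported in $B(x,\rho)$. Then $D_x^\rho$ is supported in that ball and has norm at most $C$.

Removing the terms that cross the boundary of the ball decouples its interior from its exterior. Apply~\eqref{eq:duhamel} to this removal for $|t|\le c\rho$, and use the tail bound on $w$ for larger $|t|$. This gives
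\begin{equation}\label{eq:tail}
\|D_x-D_x^\rho\|\le Ce^{-c\sqrt\rho}.
\end{equation}

\smallskip\noindent\emph{Truncating the generator.}
Take $\rho=\lceil\log^3k\rceil$ and $G=\sum_{x\in B(o,2R)}D_x^\rho$. Let $V'=iGV$ with $V(0)=1$, and put $P_s=V(s)PV(s)^\dagger$. Differentiating $U(s)^\dagger P_sU(s)$ shows that
\[
\|U(1)PU(1)^\dagger-P_1\|\le\int_0^1\|[D(s)-G(s),P_s]\|\,ds.
\]
We claim that the integrand is negligible.

For $|x-o|\le2R+2\rho$, replace $D_x$ by $D_x^\rho$, at negligible total cost by~\eqref{eq:tail}. The terms with $|x-o|\le2R$ then cancel against $G$. The other replaced terms are at distance at least $R-\rho$ from the support of $P$, so their commutators with $P_s$ are negligible by Lemma~\ref{lem:LR}.

For $|x-o|>2R+2\rho$, put $\rho'=|x-o|-2R-\rho-1$. The operator $D_x^{\rho'}$ commutes with $P_s$, which is supported in $B(o,2R+\rho)$. The errors from~\eqref{eq:tail} have a negligible sum over these $x$. This proves the claim.

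\smallskip\noindent\emph{Decomposing into blocks.}
We follow~\cite{HHKL}. For a region $S$, let $G_S$ be the sum of the terms of $G$ whose balls lie in $S$, and let $V_S$ be its propagator. Divide $S$ into slabs of width $\ell=\rho^{d+2}$ along one coordinate. Let $X$, $Y$ and $Z$ be the unions of the slabs whose indices are, respectively, $0$ modulo $4$, odd, and $2$ modulo $4$.

No term meets both $X$ and $Z$, so
\[
G_S-G_{X\cup Y}=G_{Y\cup Z}-G_Y=:A.
\]
The unitaries $V_{X\cup Y}^\dagger V_S$ and $V_Y^\dagger V_{Y\cup Z}$ are generated by $V_{X\cup Y}^\dagger AV_{X\cup Y}$ and $V_Y^\dagger AV_Y$, respectively. The support of $G_{X\cup Y}-G_Y$ is at distance at least $\ell-4\rho$ from that of $A$. By~\eqref{eq:duhamel}, these two generators differ negligibly. Hence
\[
\|V_S-V_{X\cup Y}V_Y^\dagger V_{Y\cup Z}\|\quad\text{is negligible.}
\]
Each of the three factors is a tensor product over slabs of width at most $3\ell$. Repeating this along all $d$ coordinates approximates $V(1)$ by $3^d$ layers of gates on disjoint boxes of side at most $3\ell$.

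\smallskip\noindent\emph{Computing the gates.}
Only $\poly(k)$ gates are nontrivial, and each acts on a space of dimension $\exp(\polylog k)$. Their generators have norm and Lipschitz constant $\polylog k$, by Condition~\ref{cond:main} and $\int|t\,w(t)|\,dt<\infty$. Numerical integration computes each gate to any fixed inverse-polynomial accuracy in $k$, in time $\exp(\polylog k)$. Using the Cayley transform, we choose approximations that are exactly unitary and have rational real and imaginary parts.

With sufficient accuracy, the resulting circuit $W$ satisfies $\|U(1)PU(1)^\dagger-WPW^\dagger\|\le k^{-a}$. Since $U(1)PU(1)^\dagger\psi_1=\psi_1$, we conclude that $\|(1-P)W^\dagger\psi_1\|\le k^{-a}$.
\end{proof}

\end{document}
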